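# Chiral symmetry breaking and restoration by periodic magnetic fields in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massless D3/D7 model in a static, spatially periodic magnetic field, without restricting the brane to an ansatz. For a helix of amplitude $B$ and wavenumber $k$, we prove that the chirally symmetric embedding is the global minimum of the free energy if $k^2\ge 3B$ at zero temperature, and if $k^2\ge 13B$ at any temperature. For an arbitrary periodic profile at zero temperature, we show that a restored phase exists if and only if the mean field vanishes, and that a large amplitude always breaks the symmetry. Short wavelengths alone do not guarantee restoration. Two arbitrarily weak helices whose wavenumbers are nearly in the ratio $1:2$ break chiral symmetry, although each of them preserves it.

## 1 Introduction

The AdS/CFT correspondence turns questions about the vacuum of a strongly coupled gauge theory into geometric minimization problems. In the D3/D7 model [1], chiral symmetry is a rotation of the plane transverse to the flavor branes, and it is broken when the branes bend. At zero temperature, a uniform magnetic field of any strength makes them bend [2].

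The fields produced in heavy ion collisions are far from uniform. With this motivation, Berenguer, Mas, Matsumoto, Murata and Ramallo [3] considered a helical field. They compared numerical solutions within an ansatz that reduces the problem to ordinary differential equations, and found restoration for $k/\sqrt B>1.082$ at zero temperature. Evans and Fan [4] found the same behavior in a bottom-up model, and explained it by the infrared theory averaging over the helix. Localized fields have been studied in four-fermion models [5].

These works leave two questions open. First, the helix breaks translations and supersymmetry, so a configuration outside the ansatz could have lower free energy. Second, it is not known which property of the field is responsible for restoration.

Here we address both questions analytically. We obtain four results for massless quarks in a smooth periodic field $\mathbf B=\sum_{\mathbf p}\mathbf B_{\mathbf p}e^{i\mathbf p\cdot\mathbf x}$.

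**I.** In a helical field, chiral symmetry is restored for $k^2\ge3B$ at $T=0$, and for $k^2\ge13B$ at every $T$. The comparison includes static branes of any topology, with arbitrary dependence on all seven spatial worldvolume coordinates.

**II.** Let $T=0$, let the mean field vanish, and let $\kappa$ be the shortest nonzero length in the lattice generated by the wavevectors of $\mathbf B$. There is a universal constant $c_0>0$ such that the symmetry is restored whenever
$$\sum_{\mathbf p\neq0}|\mathbf B_{\mathbf p}|/|\mathbf p|\le c_0\,\kappa. \tag{1.1}$$

**III.** At $T=0$ the symmetry is broken if the mean field is nonzero. It is also broken by any nonzero profile with a sufficiently large amplitude.

**IV.** Let $T=0$ and take the boundary potential
$$\mathcal A_x+i\mathcal A_y=A_1e^{i(k+q)z}+A_2e^{i(2k+q)z},\qquad \mathcal A_z=0. \tag{1.2}$$
There is a universal $c_1>0$ such that, for any nonzero $A_1,A_2$ with $|A_1|+|A_2|\le c_1k$, the symmetry is restored at $q=0$ but broken at $q=k/n$ for all sufficiently large integers $n$.

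Results II and III show that helicity is not needed for restoration. Result IV shows that $\kappa$ in (1.1) cannot be replaced by the smallest wavenumber present in the field. The averaging picture of [4] therefore does not extend to superpositions.

Our lower bound uses a calibration [6], in the form that includes worldvolume flux [7, 8]. Calibrations have also been applied to the stability of non-supersymmetric vacua [9]. Ours is built from the solution itself and extended away from it with angular weights, an idea taken from the theory of area-minimizing cones [10].

Section 2 sets up the variational problem. Section 3 derives Results I and II, and Section 4 derives Results III and IV. Section 5 discusses their scope. Three appendices contain the technical estimates.

## 2 Periodic magnetic fields in the D3/D7 model

### 2.1 Setup

We set the AdS radius to one and absorb $2\pi\alpha'$ into the gauge field, so that $B$ is normalized as in [3]. The background is
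$$ds^2=\frac{1}{u^2}\Big(-h\,dt^2+d\mathbf x^2+\frac{du^2}{h}\Big)+d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\Omega_3^2,$$
with $h=1-u^4/u_h^4$ and $u_h=1/\pi T$. The lapse is $N=\sqrt h/u$. Chiral rotations shift $\phi$ and leave the locus $\theta=0$ fixed.

A static magnetic configuration is an oriented seven-manifold $\Sigma$ carrying an abelian field strength $F$. In units of the brane tension, its free energy is
$$E=\int_\Sigma N\sqrt{\det(g+F)}-\frac12\int_\Sigma\frac{h}{u^4}\,d^3x\wedge F\wedge F. \tag{2.1}$$
The sign of the second, Wess–Zumino, term will not matter.

### 2.2 Boundary conditions and free energy

We work on a cell of the boundary field $\mathbf B=\nabla\times\mathcal A$, or on any multiple of that cell, and write $\langle\cdot\rangle$ for the cell average. The brane need only be periodic up to a chiral rotation, which includes the embeddings $\phi\propto z$ of [3].

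We allow any properly immersed $\Sigma$ that has no boundary in $0<u<u_h$ and has finite Dirac–Born–Infeld (DBI) energy in each region $u>\epsilon$. Near $u=0$ it must be a graph over $(\mathbf x,u,S^3)$ with the massless falloff
$$\theta=O(u^3),\qquad |F|=O(u^2),\qquad A-\mathcal A=o(u). \tag{2.2}$$
Norms of forms are taken in an orthonormal frame. The last condition refers to coordinate components along the slices of constant $u$.

We divide $E$ by the volumes of the cell and the unit $S^3$, cut it off at $u=\epsilon$, and subtract $\frac14\epsilon^{-4}-\frac12\langle\mathbf B^2\rangle\log\epsilon$. The limit $\epsilon\to0$ is required to be finite, and is again denoted by $E$. The subtraction is the same for all configurations.

A configuration is *symmetric* if it is the graph $\theta\equiv0$ and $F$ has no legs on, and no dependence on, the $S^3$. We use the following terms.

- Chiral symmetry is **restored** if a symmetric solution minimizes $E$ and every configuration with $\theta\not\equiv0$ has strictly larger $E$.
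- It is **broken** if some configuration lies strictly below the infimum of $E$ over all symmetric ones.

### 2.3 Symmetric configurations

For a symmetric configuration, $F$ is a two-form on the four-space $(\mathbf x,u)$. In radial gauge its frame components are $\mathcal E=u^2\sqrt h\,\partial_u\mathbf A$ and $\mathcal B=u^2\nabla\times\mathbf A$. Before the subtraction,
$$E=\int\frac{du}{u^5}\langle\Delta\rangle,\qquad \Delta=\sqrt{1+\mathcal E^2+\mathcal B^2+(\mathcal E\cdot\mathcal B)^2}=\sqrt{(1+f_1^2)(1+f_2^2)},$$
where $f_1,f_2\ge0$ are the skew eigenvalues of $F$.

Let $G=\partial\Delta/\partial F$, with components $(\mathcal D,\mathcal H)$. The equation of motion is $d(N{*G})=0$, that is,
$$\partial_u(u^{-3}\sqrt h\,\mathcal D)=u^{-3}\nabla\times\mathcal H,\qquad\nabla\cdot\mathcal D=0. \tag{2.3}$$

We will use the Born–Infeld Legendre transform as a global inequality. Let $F$ and $G$ be independent two-forms, and let $G$ have skew eigenvalues $p_1,p_2<1$. Then
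$$\Gamma(F,G)\equiv\Delta(F)-G\cdot F-\tilde\Delta(G)\ge0,\qquad\tilde\Delta\equiv\sqrt{(1-p_1^2)(1-p_2^2)}. \tag{2.4}$$
To prove this, use the trace inequality $G\cdot F\le p_1f_1+p_2f_2$. The minimum of $\Delta-p_1f_1-p_2f_2$ over $f_1$ is $\sqrt{1+f_2^2-p_1^2}-p_2f_2$, and the minimum of this over $f_2$ is $\tilde\Delta$.

Equality holds when $G=\partial\Delta/\partial F$. In that case $p_i=f_i\Delta/(1+f_i^2)$, and both $\tilde\Delta$ and $\Delta-G\cdot F$ equal $(1-f_1^2f_2^2)/\Delta$.

Given any $G$ that satisfies (2.3) and $|G|<1$, define
$$\alpha=-\int_u^{u_h}\iota_{\partial_v}(N{*G})\,dv,\qquad\gamma=-\int_u^{u_h}\iota_{\partial_v}(N\tilde\Delta\,\mathrm{vol}_4)\,dv.$$
Then $d\gamma=N\tilde\Delta\,\mathrm{vol}_4$. Also $d\alpha=N{*G}$, because the purely spatial components of $N{*G}$ are $O(\sqrt h/u^3)$ and vanish as $u\to u_h$. Up to signs, the two integrands have components $\mathcal H/v^3$ and $\tilde\Delta/v^5$. Since $\tilde\Delta\le1$,
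$$w\equiv\frac{16|\alpha|^2}{N^2}\le4h\sup|G|^2,\qquad Q\equiv\frac{4|\gamma|}{N}\le\sqrt h. \tag{2.5}$$

## 3 Chiral symmetry restoration

### 3.1 A lower bound on the free energy

**Restoration criterion.** *At any temperature, chiral symmetry is restored if there is a symmetric solution that everywhere satisfies*
$$|G|<1,\qquad w<1,\qquad w+2|G|^2+\tfrac94Q^2\le3. \tag{3.1}$$
*By (2.5), it is sufficient that $|G|^2\le1/8$ everywhere.*

To derive this, we extend the potentials of the solution to all $\theta$:
$$\Xi=(\cos^6\theta\,\gamma+\cos^4\theta\,\alpha)\wedge\mathrm{vol}_{S^3}.$$
This polyform is smooth where the $S^3$ shrinks. With the unit form $\omega_3=\cos^3\theta\,\mathrm{vol}_{S^3}$, we have $d\Xi=N\sigma\wedge\omega_3$, where $\sigma=\sigma_4+\sigma_2$ and
$$\sigma_4=\cos^3\theta\,\tilde\Delta\,\mathrm{vol}_4-6\cos^2\theta\sin\theta\,d\theta\wedge\frac\gamma N,\qquad
\sigma_2=\cos\theta\,{*G}-4\sin\theta\,d\theta\wedge\frac\alpha N.$$
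We show that $d\Xi\wedge e^F$ bounds the energy density from below, and that its integral is fixed by the boundary data.

*The pointwise bound.* Put $\tau=\cos^2\theta$. The form $\sigma_2$ lives in five dimensions, so it has two skew eigenvalues $P_1,P_2$. They satisfy
$$P_1^2+P_2^2=\tau|G|^2+(1-\tau)w<1,\qquad P_1P_2=\tfrac12|\sigma_2\wedge\sigma_2|\ge\tau p_1p_2.$$
Moreover $|\sigma_4|^2=\tau^3\tilde\Delta^2+\frac94Q^2\tau^2(1-\tau)$. Using $\tilde\Delta^2=1-|G|^2+p_1^2p_2^2$, we find
$$\begin{aligned}
&(1-P_1^2)(1-P_2^2)-|\sigma_4|^2\\
&\quad\ge(1-\tau)\Big[1-w+(1-|G|^2)(\tau+\tau^2)+\big(p_1^2p_2^2-\tfrac94Q^2\big)\tau^2\Big]\\
&\quad\ge(1-\tau)\Big[(1-w)(1-\tau^2)+\big(3-w-2|G|^2-\tfrac94Q^2\big)\tau^2\Big].
\end{aligned}$$
By (3.1) this is nonnegative, and it is positive for $\theta\ne0$.

Restricting a matrix to a subspace cannot increase its singular values. Equation (2.4) therefore gives
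$$[\sigma\wedge e^F]_4\le\Delta(F) \tag{3.2}$$
on every oriented four-plane and for every $F$, strictly if $\theta\neq0$. Brackets denote the coefficient of the unit volume form. Appendix A shows that (3.2) implies
$$[\sigma\wedge\omega_3\wedge e^F]_7+\big|[u^{-3}d^3x\wedge e^F]_7\big|\le\sqrt{\det(1+F)} \tag{3.3}$$
on every seven-plane, again strictly if $\theta\ne0$.

The second term of (3.3), multiplied by $N$, dominates the Wess–Zumino density. Hence the integrand of (2.1) is at least $d\Xi\wedge e^F$. The inequality is strict for $0<\theta<\pi/2$, extends to $\theta=\pi/2$ by continuity, and is saturated by the symmetric solution.

*The boundary terms.* On $\Sigma$ we have $d\Xi\wedge e^F=d(\Xi\wedge e^F)$. Insert an infrared cutoff function $\chi$ that drops from one to zero between $N=2\delta$ and $N=\delta$. It can be chosen with $|d\chi|\le C/\sqrt h$, while $|\Xi|\le CN\sqrt h$ by (2.5). The infrared contribution is thus bounded by a constant times the DBI energy of the region $N<2\delta$, which vanishes as $\delta\to0$.

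At $u=\epsilon$ we are left with
$$\int(\cos^6\theta\,\gamma+\cos^4\theta\,\alpha\wedge F)\wedge\mathrm{vol}_{S^3}.$$
By (2.2), setting $\theta=0$ changes this by $O(\epsilon^2)$. Replacing $A$ by the potential $A_*$ of the symmetric solution then changes it by $\pm\int d\alpha\wedge(A-A_*)\wedge\mathrm{vol}_{S^3}$, which is $O(\epsilon^{-1})\,o(\epsilon)$.

It follows that $E-E_*$ is the integral of a nonnegative density, which is positive on an open set unless $\theta\equiv0$. This proves the criterion.

### 3.2 Helical fields

Take $A_x+iA_y=a(u)e^{ikz}$ with $a(0)=B/k$. The ansatz is used only to construct the symmetric solution, and its competitors remain arbitrary. Define
$$f_1=ku^2a,\qquad f_2=-u^2\sqrt h\,a',\qquad\mu^2=\frac{1+f_1^2}{1+f_2^2},\qquad y=\frac{\mu f_2}{f_1}.$$
Equation (2.3) becomes $(h\mu a'/u)'=k^2a/(\mu u)$, or equivalently
$$\sqrt h\,y'=\frac k\mu(y^2-1)+\frac{2-h}{u\sqrt h}\,y,\qquad\frac{a'}a=-\frac{ky}{\mu\sqrt h}, \tag{3.4}$$
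$$\mu^2=1+f_1^2(1-y^2). \tag{3.5}$$
In these variables $|G|^2=f_1^2(\mu^{-2}+y^2)$.

We first regard $\mu$ as a given continuous function with $1\le\mu\le\mu_0$. The interval $0\le y\le1$ is preserved by (3.4) as $u$ decreases. For two solutions in this interval, $N|y_1-y_2|$ is nondecreasing in $u$. Since $N\to0$ in the infrared, exactly one solution remains in $[0,1]$ for all $u$.

Let $x=ku/\mu_0$. The same monotonicity argument shows that $y\ge\sqrt h\,s(x)$ for any function $0\le s\le1$ with
$$h\,\frac{ds}{dx}\ge hs^2-1+(4-3h)\frac sx. \tag{3.6}$$
The second equation of (3.4) then gives
$$f_1\le\frac{B\mu_0^2}{k^2}\,x^2\exp\Big(-\int_0^xs\Big). \tag{3.7}$$

Suppose these bounds make the right side of (3.5) at most $\mu_0^2$. Then (3.5) defines a map of the convex set $1\le\mu\le\mu_0$ into itself. The map is continuous under locally uniform convergence, and its image is locally equi-Lipschitz. By the Schauder–Tychonoff theorem it has a fixed point, which solves the full equations. This solution obeys (2.2), because integrating (3.4) gives
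$$Nya=k\int_u^{u_h}\frac{a\,dv}{\mu v}, \tag{3.8}$$
so that $a'=O(u\log u)$ near the boundary.

For arbitrary temperature, choose $s=\min(x/4,\sqrt3/2)$. For $x<2\sqrt3$, condition (3.6) reduces to $x^2\le16$. For larger $x$ it follows from $s/x\le1/4$. The maximum of $x^2e^{-\int s}$ is $8/e$. With $\mu_0^2=17/16$ and $k^2\ge13B$, we get
$$f_1\le\frac{17}{26e}<\frac14.$$
The right side of (3.5) is then below $\mu_0^2$, and $|G|^2\le2f_1^2<1/8$.

At $T=0$ a better choice of $s$ is available. Appendix B uses it to verify (3.1) for $k^2\ge3B$, which completes **Result I**.

### 3.3 General periodic fields

Let $T=0$, let the mean field vanish, and set $\varepsilon=\kappa^{-1}\sum|\mathbf B_{\mathbf p}|/|\mathbf p|$. For $\varepsilon$ below a universal constant, Appendix C constructs a smooth symmetric solution that satisfies (2.2) and
$$|F|\le C\varepsilon\,\kappa u\,e^{-\kappa u/2}, \tag{3.9}$$
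with $C$ universal. For small $\varepsilon$ this gives $|G|^2\le1/8$, and **Result II** follows.

## 4 Chiral symmetry breaking

In this section $T=0$. We do not know the best symmetric configuration in a general field, so we need an argument that applies to all candidates at once.

### 4.1 Bending the brane

A *trial pair* consists of a symmetric configuration $\hat F$ and an independent two-form $G$ that satisfies (2.3), with $|G|\le1/2$ everywhere and $|G|=O(u^2)$ at the boundary. We measure its failure to be a solution by
$$\bar\Gamma=\int_0^\infty\frac{du}{u^5}\langle\Gamma(\hat F,G)\rangle.$$
Let $\hat{\mathbf A}_{\mathbf p}(u)$ denote the transverse Fourier modes of its potential.

**Breaking criterion.** *There is a universal $C_0$ such that chiral symmetry is broken if, for some trial pair, some $\mathbf p\ne0$ and some $u_0$,*
$$u_0|\hat{\mathbf A}_{\mathbf p}(u_0)|>C_0(1+u_0^4\bar\Gamma). \tag{4.1}$$

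*The gain from bending.* Take any symmetric $F$ and any $u_1>u_0$. Keep $F$ fixed and turn on the profile
$$\theta(u)=\begin{cases}0&u<u_0/e,\\ (u_0/u_1)^{3/2}\,[1+\log(u/u_0)]&u_0/e<u<u_0,\\ (u/u_1)^{3/2}&u_0<u<u_1,\\ 1&u>u_1,\end{cases}$$
at constant $\phi$. Its corners can be smoothed at arbitrarily small cost, and the Wess–Zumino term remains zero.

The symmetric part of $(1+F)^{-1}$ is at most the identity. The energy density is therefore multiplied by at most
$$\cos^3\theta\sqrt{1+u^2\theta'^2}\le\exp\tfrac12(u^2\theta'^2-3\theta^2).$$
The left side is at most $1+u_0^3/2u_1^3$ on the second interval. It is at most $e^{-3\theta^2/8}\le1-\theta^2/4$ on the third, and at most one elsewhere. Hence
$$\delta E\le-\frac{\Phi}{4u_1^3},\qquad\Phi=\int_{u_0}^{u_1}\frac{du}{u^2}\langle\Delta\rangle-2u_0^3\int_{u_0/e}^{u_0}\frac{du}{u^5}\langle\Delta\rangle. \tag{4.2}$$
It remains to bound $\Phi$ below by a positive number, uniformly over symmetric $F$ with $E[F]\le E[\hat F]$.

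*Control of the symmetric configurations.* The integration by parts of Section 3.1 gives $\int u^{-5}\langle G\cdot(F-\hat F)\rangle\,du=0$. Thus
$$E[F]-E[\hat F]=\int\frac{du}{u^5}\langle\Gamma(F,G)\rangle-\bar\Gamma.$$
The symmetric infimum is therefore finite, and the configurations of interest satisfy $\int u^{-5}\langle\Gamma(F,G)\rangle\,du\le\bar\Gamma$. Since $|F|\le\Delta$ and $|G|\le1/2$, we also have $\Delta\le2+2\Gamma$. Consequently
$$2u_0^3\int_{u_0/e}^{u_0}\frac{du}{u^5}\langle\Delta\rangle\le\frac{e^4}{u_0}+4u_0^3\bar\Gamma. \tag{4.3}$$

Next define $F(G)=-\partial\tilde\Delta/\partial G=G+O(G^3)$. Apply (2.4) to $G+\delta G$ with $|\delta G|\le1/4$, and expand $\tilde\Delta$ to second order. This gives $\Gamma(F,G)\ge\delta G\cdot(F-F(G))-C|\delta G|^2$. Optimizing over $\delta G$,
$$|F-F(G)|\le C\big(\sqrt\Gamma+\Gamma\big). \tag{4.4}$$
In particular, the zero of $\Gamma$ is at $F=F(G)$. Taylor's theorem then gives $\Gamma\le C|F-F(G)|^2$ for bounded $F$.

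Using (4.4) for both $F$ and $\hat F$, together with the Cauchy–Schwarz inequality, we obtain
$$|\mathbf A_{\mathbf p}(u_0)-\hat{\mathbf A}_{\mathbf p}(u_0)|\le\int_0^{u_0}\frac{du}{u^2}\langle|F-\hat F|\rangle\le C\big(u_0\sqrt{\bar\Gamma}+u_0^3\bar\Gamma\big). \tag{4.5}$$

Finally, choose $u_1=u_0+1/|\mathbf p|$ and note that
$$u^{-2}\langle\Delta\rangle\ge\max\big(|\mathbf A_{\mathbf p}'|,\,|\mathbf p||\mathbf A_{\mathbf p}|\big).$$
On $[u_0,u_1]$, either $|\mathbf A_{\mathbf p}|$ stays above half its initial value or it drops by at least that much. In both cases the first integral in $\Phi$ is at least $\frac12|\mathbf A_{\mathbf p}(u_0)|$. Combining this with (4.3) and (4.5),
$$\Phi\ge\tfrac12|\hat{\mathbf A}_{\mathbf p}(u_0)|-C\big(u_0^{-1}+u_0^3\bar\Gamma\big),$$
which proves the criterion.

### 4.2 Strong fields and fields with net flux

Consider the field $\lambda\mathbf B$, with a fixed nonzero profile and $\lambda\ge1$. Set $u_0=\eta/\sqrt\lambda$. Let $\chi$ be a smooth cutoff, equal to one on $[0,1]$ and zero beyond $2$. We choose
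$$\hat{\mathbf A}=\lambda\mathcal A,\qquad\mathcal H=\lambda u^2\chi(u/u_0)\,\mathbf B,\qquad\mathcal D=-\lambda u^3\,\nabla\times\mathbf B\int_u^\infty\chi(v/u_0)\frac{dv}v.$$
This satisfies (2.3), and $|G|\le1/2$ for a small $\eta$ independent of $\lambda$.

For $u\le u_0$ we have $|\hat F-F(G)|\le C(|\mathcal D|+|G|^3)\le C(u/u_0)^{5/2}$, so $\Gamma\le C(u/u_0)^5$. For $u\ge u_0$ we have $\Gamma\le C(u/u_0)^2$. Hence $u_0^4\bar\Gamma$ is bounded independently of $\lambda$. For any nonconstant profile, the left side of (4.1) grows like $\sqrt\lambda$, so the symmetry is broken at large $\lambda$.

If $\langle\mathbf B\rangle\ne0$, use the same pair with $\lambda=1$. The Bianchi identity gives $\langle\mathcal B\rangle=u^2\langle\mathbf B\rangle$ for every symmetric configuration. The first integral in (4.2) is then at least $|\langle\mathbf B\rangle|(u_1-u_0)$, which exceeds the right side of (4.3) for large $u_1$. This completes **Result III**.

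### 4.3 Two helices

We now turn to (1.2) and set $k=1$. Vectors in the $xy$-plane are written as complex numbers, so that the curl becomes $i\partial_z$.

*Exact resonance.* At $q=0$ the boundary potential is $\mathcal W=A_1e^{iz}+A_2e^{2iz}$. For small amplitudes, Result II shows that the symmetry is restored. The construction of Appendix C preserves the form $A_x+iA_y=W_0(u,z)$, $A_z=0$. At linear order,
$$W_0=a_1e^{iz}+a_2e^{2iz},\qquad a_n=A_n\,nu\,K_1(nu).$$

The nonlinearity generates a zero mode. In complex notation,
$$\Delta=1+\tfrac12(|\mathcal E|^2+|\mathcal B|^2)-\tfrac18|\mathcal E^2-\mathcal B^2|^2+\dots,\qquad\mathcal D=\mathcal E-\tfrac12(\mathcal E^2-\mathcal B^2)\bar{\mathcal E}+\dots$$
The solution has $\langle\mathcal D\rangle=0$. At cubic order this gives
$$\partial_u\langle W_0\rangle=\tfrac12u^4(a_1'^2-a_1^2)\,\bar a_2'.$$

The infrared value $c=\langle W_0\rangle|_{u=\infty}$ is analytic in the amplitudes. It is covariant under rotations about $z$ and invariant under translations in $z$. It must therefore equal $A_1^2\bar A_2$ times an analytic function of $|A_1|^2$ and $|A_2|^2$. Using $(uK_1)'=-uK_0$, we find
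$$c=2A_1^2\bar A_2\Big[\int_0^\infty u^7\big(K_1(u)^2-K_0(u)^2\big)K_0(2u)\,du+O(|A_1|^2+|A_2|^2)\Big]. \tag{4.6}$$
The integral is positive because $K_1>K_0$. Thus $c\ne0$ for all small nonzero amplitudes.

*Detuning.* At $q=0$ the constant $c$ carries no field strength. Detuning turns it into a helix of wavenumber $q$. To make this precise, we take the trial potential $\hat W=e^{iqz}W_0$, which has the boundary value (1.2).

Equation (2.3) is solved by $\mathcal H=-u^3\partial_u\Psi$ and $\mathcal D=-iu^3\partial_z\Psi$ for any function $\Psi(u,z)$. The resonant solution $(F_0,G_0)$ corresponds to $\Psi_0=\int_u^\infty\mathcal H_0\,dv/v^3$, which is $O(\log u)$ at small $u$ and decays exponentially at large $u$. We choose
$$\Psi=e^{iqz}\big(\Psi_0-q\,\mathcal W\,\ell\big),\qquad\ell(u)=\int_u^\infty e^{-v}\frac{dv}v.$$
The overall rotation $e^{iqz}$ leaves $\Gamma$ invariant. After removing it, the trial pair differs from $(F_0,G_0)$ by
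$$\delta\mathcal E=0,\qquad\delta\mathcal B=-qu^2W_0,\qquad\delta\mathcal H=-qu^2e^{-u}\mathcal W,\qquad\delta\mathcal D=qu^3\big(\Psi_0+O(\ell)\big).$$
Since $|G_0|^2\le1/8$ and $\delta G=O(q)$ uniformly, we have $|G|\le1/2$ for small $q$.

For $u\le1$ the leading terms of $\delta\mathcal B$ and $\delta\mathcal H$ agree. Hence $|\hat F-F(G)|\le Cqu^{5/2}$ and $\Gamma\le Cq^2u^5$.

For $u\ge1$ we have $\Gamma\le Cqu^2$. This follows from the Taylor bound when $qu^2\le1$, and from $\Delta\le(1+|\mathcal E|)(1+|\mathcal B|)$ otherwise. Together these estimates give
$$\bar\Gamma\le Cq.$$

For $q=1/n$ the field is periodic, and the mode $\mathbf p=q\hat z$ satisfies $|\hat{\mathbf A}_{\mathbf p}|\ge|\langle W_0\rangle|/\sqrt2$. Because $c\ne0$, we can fix $u_0$, independently of $q$, so that the left side of (4.1) exceeds $2C_0$. For large $n$ we also have $u_0^4\bar\Gamma\le1$. The breaking criterion is then met, which proves **Result IV**.

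## 5 Conclusions

We have shown that restoration by a helical field holds for the full static D7-brane free energy, and that it persists at all temperatures when $k^2\ge13B$. In the range of Result I, no modulated condensate, deformation of the $S^3$ or change of topology can compete with the symmetric state. At zero temperature, every nonzero periodic profile with vanishing mean has a restored phase at weak field and a broken phase at strong field.

The two-helix example shows that the outcome depends on the wavevectors generated by the nonlinear response, and not only on those applied. Two weak, short-wavelength helices produce an infrared helix with potential $c\propto A_1^2\bar A_2/k^2$ and wavenumber $q$. Its dimensionless strength $|c|/q$ diverges as the detuning is removed. The threshold of [3] suggests a transition near $|c|/q\simeq0.85$, but we have not proved this estimate.

Our conditions are sufficient and are not claimed to be sharp. Whether the symmetric helical solution is a global minimum for $1.082<k/\sqrt B<\sqrt3$ remains open. We have not evaluated $c_0$ or $c_1$. In the broken phase, we have shown that a bent, $SO(4)$-invariant brane lies below all symmetric configurations, but we have not constructed the minimizer. All statements concern the abelian probe action, and it would be interesting to extend them to non-abelian configurations and to finite density.

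## A The seven-dimensional inequality

Split the spatial tangent space as $V\oplus U$, where $U$ is tangent to the $S^3$. On an oriented seven-plane $\Pi$, choose an orthonormal frame in which $F=\sum_{j=1}^3f_je^{2j-1}\wedge e^{2j}$, and define
$$\psi=\prod_{j=1}^3(f_j+e_{2j-1}\wedge e_{2j})\wedge e_7.$$
Then $[\xi\wedge e^F]_7=\xi(\psi)$ for any polyform $\xi$, and $|\psi|^2=\det(1+F)$. Let $\psi_0$ and $\psi_3$ be the parts of $\psi$ with no legs and three legs along $U$. We claim that
$$|\psi_0|+|\psi_3|\le|\psi|. \tag{A.1}$$

View the exterior algebra as a fermionic Fock space. Then $\psi/|\psi|$ is a BCS state with real amplitudes. For the three modes along $U$, let $M_{ab}$ be the expectation value of $(c_a^\dagger-c_a)(c_b^\dagger+c_b)$. This real matrix has operator norm at most one.

By Wick's theorem, as in [11], the expectation value of $\prod_{a\in S}(2c_a^\dagger c_a-1)$ is the principal minor of $M$ on $S$. Summing over subsets $S$ gives
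$$\frac{|\psi_3|^2}{|\psi|^2}=\det\frac{1+M}2,\qquad\frac{|\psi_0|^2}{|\psi|^2}=\det\frac{1-M}2.$$
The matrix $M$ has a real eigenvalue $m_0$. The other two, $m_1$ and $m_2$, are real or complex conjugate. Put $r_\pm=(1\pm m_0)/2$ and $s_\pm=(1\pm m_1)(1\pm m_2)/4$. These numbers are nonnegative, with $r_++r_-=1$ and $s_++s_-=(1+m_1m_2)/2\le1$. The Cauchy–Schwarz inequality gives $\sqrt{r_+s_+}+\sqrt{r_-s_-}\le1$, which is (A.1).

If $\Pi$ does not project onto all of $U$, then $\psi_3=0$ and the first term of (3.3) vanishes. Otherwise $\Pi_0=\Pi\cap V$ is a four-plane. For every polyform $\xi$ on $V$ we then have $[\xi\wedge\omega_3\wedge e^F]_7=\mathcal J\,[\xi\wedge e^F]_{\Pi_0}$, where $\mathcal J>0$ is the Jacobian of the projection. Hence $|\psi_3|=\mathcal J\,\Delta(F|_{\Pi_0})$, and (3.2) bounds the first term of (3.3) by $|\psi_3|$.

The second term of (3.3) is a single component of $\psi_0$, so (3.3) follows from (A.1). If (3.2) is strict and $\psi_3\ne0$, then (3.3) is strict. If $\psi_3=0$, it is strict because the second term has degree three, while $\psi$ also has a nonzero component of degree seven.

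## B The helix at zero temperature

Let $h=1$, $k^2\ge3B$, $\mu_0^2=1.08$ and $X=ku=\mu_0x$. The function $s=2x/(1+2x)$ satisfies (3.6), since the two sides are $2/(1+2x)^2$ and $1/(1+2x)^2$. Equation (3.7) and $y\ge s$ give
$$f_1^2\le(0.36)^2x^4(1+2x)e^{-2x},\qquad1-y^2\le\frac2{1+2x}.$$
Therefore $f_1^2(1-y^2)\le(0.36)^2\,32e^{-4}<0.08$, and the fixed point of Section 3.2 exists.

The functions $x^4(1+2x)e^{-2x}$ and $x^2(1+2x)e^{-2x}$ peak at $x=1+\sqrt2$ and $x=(1+\sqrt3)/2$, with values below $1.59$ and $0.454$. Hence
$$f_1^2<0.21,\qquad f_1^2/X^2<0.055. \tag{B.1}$$

We also have $y\le y_+\equiv\sqrt{X/(X+1)}$. Indeed, $dy/dX\ge y^2-1+y/X$, while $y_+$ obeys the opposite inequality because $(2X+1)^2\ge4X(X+1)$.

Let $\zeta=y/X$. Equation (3.8) gives $|\alpha|/N=uya$, so $w=16f_1^2\zeta^2$. By (B.1), $w<0.88$ and $|G|^2<0.42$.

To bound $Q$, use $\tilde\Delta\le1-\frac12|G|^2$ and $|G|^2\ge f_1^2(1+y^2)/(\mu\mu_0)$. Equation (3.4) implies $(ya^2/u)'=-ka^2(1+y^2)/(\mu u)$, and therefore
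$$Q=4u^4\int_u^\infty\tilde\Delta\,\frac{dv}{v^5}\le1-\delta,\qquad\delta=\frac{2f_1^2\zeta}{\mu_0}<0.22.$$
Since $9(1-\delta/2)/\mu_0>15/2$, the last condition of (3.1) holds provided that
$$f_1^2P\le\tfrac34,\qquad P=2+2y^2+16\zeta^2-\tfrac{15}2\zeta.$$
There are three cases.

1. If $y^2\le3/4$, then $P\le\max(7/2,16\zeta^2)$, as one sees by separating $\zeta\le15/32$ from $\zeta\ge15/32$. By (B.1), $f_1^2P\le\max(0.735,0.66)$.
2. If $y^2>3/4$ and $X\le10$, then $y\le y_+$ forces $X>3$. Thus $0.086<\zeta<1/3$, and in this range $16\zeta^2-\frac{15}2\zeta<-\frac12$. Hence $P<7/2$.
3. If $X>10$, then $P\le4$ and $f_1^2<0.01$.

In each case $f_1^2P<3/4$, as required.

## C Construction of the periodic solution

Let $T=0$. Write $G=F-J$, where $J=(\mathbf j,\mathbf n)$ is a convergent power series in $F$ that starts at cubic order. We first solve (2.3) for given $J$, one Fourier mode at a time.

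For the zero mode and the longitudinal components we set $\mathcal D=0$, that is, $\mathcal E=\mathbf j$. The transverse components, with $p=|\mathbf p|\ge\kappa$, obey
$$(\mathbf A'/u)'-p^2\mathbf A/u=(u^{-3}\mathbf j)'-u^{-3}\,i\mathbf p\times\mathbf n.$$
With the Green function $\mathcal G=uv\,I_1(pu_<)K_1(pu_>)$, the solution is
$$\mathbf A_{\mathbf p}=\mathcal A_{\mathbf p}\,pu\,K_1(pu)+\int_0^\infty\frac{dv}{v^3}\big(\partial_v\mathcal G\,\mathbf j+\mathcal G\,i\mathbf p\times\mathbf n\big).$$
We call the field strength of the first term $F^{\rm lin}$.

Put $x=pu$, $x'=pv$ and $r=|x-x'|$. We use $I_1\le I_0$, $K_0\le K_1$ and the standard bounds
$$I_0(x)\le\frac{Ce^x}{\sqrt{1+x}},\qquad K_1(x)\le\frac{Ce^{-x}\sqrt{1+x}}x.$$
Including the local term from the jump of $\partial_v\mathcal G$, we obtain
$$|F_{\mathbf p}-F_{\mathbf p}^{\rm lin}|(u)\le|J_{\mathbf p}(u)|+C\int_0^\infty dx'\,\frac{x^3(1+r)e^{-r}}{x'^2\max(x,x')}\,|J_{\mathbf p}(v)|. \tag{C.1}$$

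Define the weight and norms
$$\varpi(u)=\kappa u\,e^{-\kappa u/2}\le1,\qquad\|F\|_m=\sum_{\mathbf p}\sup_u\frac{|F_{\mathbf p}(u)|}{\varpi(u)^m}.$$
Because $p\ge\kappa$, we have $\|F^{\rm lin}\|_1\le C\varepsilon$ and
$$\varpi(v)^3\le\varpi(u)\,\frac{x'}x\,e^{r/2}\min(1,x'^2).$$
Also $x\min(x',1/x')\le1+r$. When $|J_{\mathbf p}|\le\varpi^3$, the integrand of (C.1) is therefore at most $\varpi(u)(1+r)^2e^{-r/2}$. This proves
$$\|F-F^{\rm lin}\|_1\le C\|J\|_3$$
with a universal constant.

Products become convolutions in $\mathbf p$, so for small fields
$$\|J(F)-J(F')\|_3\le C\big(\|F\|_1+\|F'\|_1\big)^2\|F-F'\|_1.$$
For $\varepsilon$ below a universal constant, the iteration is thus a contraction on a ball of radius $C\varepsilon$. Its fixed point satisfies (3.9) and depends analytically on the boundary data. So does the infrared zero mode $\int_0^\infty\mathbf j_{\mathbf 0}\,du/u^2$, as used in (4.6).

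Applying this dependence to translations of the smooth boundary data shows that the solution is smooth in $\mathbf x$. Equation (2.3) and the Bianchi identity then give smoothness in $u$.

Finally, inserting $\varpi(v)^3\le(\kappa u)^3(x'/x)^3$ in (C.1) gives $F-F^{\rm lin}=O(u^3)$. The solution therefore satisfies (2.2) and has finite renormalized free energy.

## References

[1] A. Karch and E. Katz, *Adding flavor to AdS/CFT*, JHEP 06 (2002) 043, hep-th/0205236.

[2] V. G. Filev, C. V. Johnson, R. C. Rashkov and K. S. Viswanathan, *Flavoured large N gauge theory in an external magnetic field*, JHEP 10 (2007) 019, hep-th/0701001.

[3] M. Berenguer, J. Mas, M. Matsumoto, K. Murata and A. V. Ramallo, *Chiral symmetry breaking and restoration by helical magnetic fields in AdS/CFT*, JHEP 05 (2025) 048, arXiv:2502.19197.

[4] N. Evans and W. Fan, *Chiral symmetry restoration for helical magnetic fields in holography*, arXiv:2509.13828.

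[5] G. Cao, *Chiral symmetry breaking in a semi-localized magnetic field*, arXiv:1801.00134.

[6] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982) 47.

[7] P. Koerber, *Stable D-branes, calibrations and generalized Calabi-Yau geometry*, hep-th/0506154.

[8] L. Martucci and P. Smyth, *Supersymmetric D-branes and calibrations on general N=1 backgrounds*, hep-th/0507099.

[9] V. Menet and A. Tomasiello, *Stability of non-supersymmetric vacua from calibrations*, arXiv:2507.02787.

[10] H. B. Lawson, *The equivariant Plateau problem and interior regularity*, Trans. Amer. Math. Soc. 173 (1972) 231; G. R. Lawlor, *A sufficient criterion for a cone to be area-minimizing*, Mem. Amer. Math. Soc. 91 (1991), no. 446.

[11] E. Lieb, T. Schultz and D. Mattis, *Two soluble models of an antiferromagnetic chain*, Ann. Phys. 16 (1961) 407.
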